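# Bipartite graphs with bridges and no proper {0,1}-edge-weighting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyngsie characterised the bridgeless bipartite graphs and the trees that have no neighbour sum-distinguishing {0,1}-edge-weighting. We treat graphs that have both cycles and bridges. In every connected bipartite graph without such a weighting, each end-block is an odd multi-cactus, and each block containing $q$ cut vertices has treewidth $O(q+1)$. For graphs in which each nontrivial 2-edge-connected component has at most $b$ vertices incident with bridges, this gives an exact characterisation when $b\le1$ and a polynomial-time algorithm for every fixed $b$. Lyngsie's two theorems are the case $b=0$.

## 1. Introduction

Graphs are finite and loopless, and parallel edges are allowed. A *weighting* is a map $w:E(G)\to\{0,1\}$. The *colour* $c(v)$ of a vertex is the sum of the weights of its edges. A *conflict* is an edge whose ends have equal colours, and a weighting without conflicts is *proper*. A connected bipartite graph with no proper weighting is *bad*.

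An *odd multi-cactus* is a connected graph on two vertices, or a graph built as follows. Take cycles of lengths in $\{6,10,14,\dots\}$, with edges coloured alternately red and green. Paste them together in a tree-like fashion along green edges. Then give each green edge any positive multiplicity.

### Previous results

Deciding whether a graph has a proper weighting is NP-complete [4], even for cubic planar graphs [10]. Lu [7, Problem 1] asked whether it is polynomial for bipartite graphs. The main result on this question is due to Lyngsie.

**Theorem L** ([8, Theorem 3]). *A connected bridgeless bipartite graph is bad if and only if it is an odd multi-cactus.*

Lyngsie also described the bad trees recursively, and left the other graphs with bridges open. Madarasi [9] recently described the bad trees explicitly. The problem is polynomial on graphs of bounded treewidth; see [1].

For other pairs of weights, Thomassen, Wu and Zhang [13] showed that the odd multi-cacti are the only connected bipartite obstructions for $\{1,2\}$. After further work in [2], Madarasi and Szeidemann [11] extended this to all distinct real weights $\alpha,\beta$ with $\alpha\beta(\alpha+\beta)\ne0$. This excludes $\{0,1\}$, for which Theorem L and the results on trees are, to my knowledge, the best known characterisations.

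### New results

An *end-block* is a block containing exactly one cut vertex. We use two parameters, with an empty maximum equal to 0.

- $q(G)$ is the largest number of cut vertices in a block that is not a bridge.
- $b(G)$ is the largest number of vertices incident with bridges in a 2-edge-connected component with at least two vertices.

A connected graph has $b(G)=0$ exactly when it is a tree or is bridgeless. The parameter $b(G)$ is at most the number of bridges, but bounding it does not bound that number.

**Theorem 1.** *Let $B$ be an end-block of a connected bipartite graph $G$, with cut vertex $m$. Let $G_B$ be obtained by replacing $B$ with a single pendant edge at $m$. Then $G$ is bad if and only if $B$ is an odd multi-cactus and $G_B$ is bad. In that case every edge at $m$ outside $B$ is a bridge.*

**Corollary 2.** *Let $G$ be connected and bipartite.*

*(a) If $G$ has at most one bridge, then $G$ is bad if and only if it is an odd multi-cactus.*

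*(b) If $b(G)\le1$, then $G$ is bad if and only if it arises from a bad tree by replacing some pendant edges with odd multi-cacti.*

In (b), a replacement deletes a leaf and identifies its neighbour with a vertex of the multi-cactus.

**Theorem 3.** *There is an absolute constant $C$ such that, in every bad graph $G$, a block containing $q$ cut vertices has treewidth at most $Cq+2$. Moreover, $q(G)\le b(G)$ for every bad graph $G$.*

**Theorem 4.** *Let $G$ be a connected bipartite graph with $n$ vertices and maximum degree $\Delta$, and let $t=\min\{q(G),b(G)\}$. One can decide whether $G$ has a proper weighting in time $(\Delta+1)^{O(t+1)}n^{O(1)}$.*

So Lu's question has a positive answer for every fixed $t$, and for $t=O(\log n)$ when the degree is bounded. I do not settle the question for unrestricted $t$.

Two examples show that the exact statements are sharp.

- Take a cycle $v_1\dots v_6$, and join each of $v_1,v_2$ by a bridge to its own new 6-cycle. Since $C_6$ is bad, both bridges need weight 1. Then $v_2v_3$, $v_4v_5$, $v_6v_1$ need pairwise different weights. So Corollary 2(a) fails for two bridges.
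- Take a cycle $v_1\dots v_4$, and attach pendant paths of length three at $v_3$ and $v_4$. The middle edge of each path needs weight 1. This forces $w(v_2v_3)=w(v_3v_4)=w(v_4v_1)$, so $v_1v_2$ is a conflict. Thus a block with two cut vertices in a bad graph need not be an odd multi-cactus.

**Sources of ideas.** Parity completion, and giving weight 1 to all edges at a vertex of locally maximum degree, come from [5, 8, 13]. Lemma 2.3 and the start of Lemma 3.1 adapt arguments of [8]. Our use of Rado's theorem is close to the use of degree-constrained spanning trees in [11]. The maximal connected set in Lemma 3.3 is a device from the theory of minimal separators; compare [3].

## 2. Parity and reductions

**Lemma 2.1.** *Let $Z\subsetneq V(G)$ and $F\subseteq E(G-Z)$, with $G-Z-F$ connected. Prescribe weights on $F$ and on all edges meeting $Z$. Let $j$ be the total weight of the edges leaving $Z$, and let $\pi:V(G)\setminus Z\to\mathbb Z_2$. The prescription extends to a weighting with $c\equiv\pi\pmod 2$ outside $Z$ if and only if $\sum_v\pi(v)\equiv j\pmod2$.*

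*Proof.* Necessity is the handshake lemma. For sufficiency, take a rooted spanning tree of $G-Z-F$, and give weight 0 to the unprescribed edges outside it. Working from the leaves, use the parent edge of each vertex to correct its parity. The sum condition then gives the right parity at the root. ∎

Both bipartition classes of a bad graph have odd size. Otherwise we could make the colours odd on a class of even size and even on the other class.

Let $G$ be bad and let $D\subseteq V(G)$ have odd size. A *$D$-pattern* is obtained from one of the two proper colourings $V(G)\to\mathbb Z_2$ by reversing the values on $D$. Its sum is even. Since $\sum_{v\in Z}c(v)\equiv j\pmod 2$ in Lemma 2.1, we obtain the following.

**Lemma 2.2.** *In the situation of Lemma 2.1, let $G$ be bad and let $\pi$ be a $D$-pattern with $c\equiv\pi$ on $Z$. Then the prescription extends with $c\equiv\pi$ everywhere. In the extension, only edges leaving $D$ can be conflicts.*

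Usually $Z$ and $F$ will lie in a block $B$, and $Z$ will contain no cut vertex of $G$. It then suffices to check that $B-Z-F$ is connected.

We need one more consequence of Lemma 2.1. Let $G$ be connected with bipartition $(X,Y)$, let $m\in X$, and let $K$ be a component of $G-m$. For $\varepsilon\in\mathbb Z_2$, call a weighting of the edges meeting $K$ *$\varepsilon$-regular* if the colours have parity $\varepsilon$ on $K\cap X$ and parity $\varepsilon+1$ on $K\cap Y$. Weights on the edges between $m$ and $K$ extend to an $\varepsilon$-regular weighting exactly when their sum $j$ satisfies
$$j\equiv\varepsilon|K|+|K\cap Y|\pmod 2.\tag{1}$$
If also $c(m)\equiv\varepsilon$, then no edge meeting $K$ is a conflict.

**Lemma 2.3.** *Each of the following operations turns a bad graph into a bad graph:*

*(i) deleting one of two parallel edges;*

*(ii) replacing a path of length five, whose interior vertices have degree 2, by an edge joining its ends.*

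*Proof.* We lift a proper weighting of the smaller graph. In (i), give the deleted edge weight 0.

In (ii), suppose the new edge $uv$ has weight $y$. Weight the path from $u$ to $v$ by $(y,g,1-y,1-g,y)$, where $g\in\{0,1\}$. The old colours are unchanged, and consecutive interior vertices get different colours. A value of $g$ fails only if $c(u)=y+g$ or $c(v)=y+1-g$. If both values failed, then $c(u)=c(v)$, which is false. ∎

When performed inside a block, these operations leave a block containing the same cut vertices. A block in which neither applies is *reduced*. A reduced block is a single edge or a simple 2-connected graph.

## 3. Reduced blocks

In this section $G$ is bad and $B$ is a reduced block with at least three vertices. Degrees and neighbourhoods refer to $B$.

A *port* is a cut vertex of $G$ lying in $B$. A *branch vertex* has degree at least 3. A *thread* is a path of length at least two between distinct branch vertices, whose interior vertices have degree 2 and are not ports.

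A thread has length 2, 3 or 4. We call it *even* if its length is 2 or 4, and a *3-thread* otherwise. A *link* is an edge or a 3-thread. The ends of a link lie in opposite classes.

Whenever we prescribe all weights on a 3-thread, they have the form $(y,h,1-y)$. Its two interior colours then have opposite parities, and the choice of $h$ determines which is odd.

**Lemma 3.1.** *Let $u,v$ be the ends of an even thread.*

*(a) $B-u-v$ has exactly three components, each joined by exactly one edge to $u$ and exactly one edge to $v$.*

*(b) Every common neighbour of $u$ and $v$ has degree 2.*

*(c) $N[u]$ contains a port.*

*Proof.* (a) Let $Z$ be the interior of the thread, so $|Z|$ is odd. Weight the thread $(0,0)$ or $(1,0,0,1)$. The colours on $Z$ are $0$ or $1,0,1$, and they agree with a $Z$-pattern.

Suppose that $B-Z$ has an edge at $u$ and an edge at $v$ whose joint deletion leaves it connected. Give both weight 1 and apply Lemma 2.2. Each of $u,v$ gets a larger colour than its neighbour in $Z$, so the weighting is proper. Hence no such pair of edges exists.

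The vertices $u,v$ are nonadjacent, and each has at least two edges in $B-Z$. Let $K_1,\dots,K_s$ be the components of $B-Z-u-v$. Each is adjacent to both $u$ and $v$. If some $K_i$ had two edges to $u$, we could delete one of them and any edge at $v$. The same holds with $u$ and $v$ exchanged. So each $K_i$ has exactly one edge to each of $u,v$, and $s\ge2$. If $s\ge3$, we could delete the edges from $u$ to $K_1$ and from $v$ to $K_2$. Thus $s=2$.

(b) A common neighbour is incident with both edges leaving its component of $B-u-v$. By 2-connectivity it is the whole component.

(c) Let $K$ be a component of $B-u-v$, and let $x$ be the neighbour of $u$ in $K$. By 2-connectivity, every component of $K-x$ is adjacent to $v$. So $B-N[u]$ is connected.

Suppose $N[u]$ contains no port. Give the three edges at $u$ weight 1. At each neighbour of $u$, leave one edge to $B-N[u]$ free and give its remaining edges weight 0. Apply Lemma 2.2 with $Z=D=\{u\}$. Then $c(u)=3$ and all neighbours of $u$ have colour at most 2. The weighting is proper, a contradiction. ∎

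**Lemma 3.2.** *Let $x$ be a branch vertex that is not a port. Suppose that every edge at $x$ begins a link ending in $u$ or $v$, and that both ends occur. These links can be weighted so that:*

- *$x$ and the interior vertices have colours at most 2, with no conflict among them;*
- *each of $u,v$ receives weight at least 1;*
- *the total weight received by $u$ and $v$ has any prescribed parity.*

*Proof.* Give each link that is an edge weight 1, and weight each 3-thread $(0,h,1)$, read from $x$. One end, say $u$, has at least two links. To change the parity, give $xu$ weight 0 if this edge exists. Otherwise change one thread ending at $u$ to $(1,h,0)$.

Since $B$ is simple, the links to each end contribute at most 1 to $c(x)$. On each thread, choose $h$ so that the neighbour of $x$ has a colour different from $c(x)$. ∎

The next lemma is the basis of both structure theorems.

**Lemma 3.3.** *If $A_0\subseteq V(B)$ is nonempty, is connected and contains all ports, then every branch vertex lies in $N[A_0]$.*

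*Proof.* Suppose not. Choose a maximal connected set $A\supseteq A_0$ such that some branch vertex lies outside $N[A]$. Put
$$S=N[A]\setminus A,\qquad Z=V(B)\setminus N[A],$$
and let $R$ be the set of branch vertices in $Z$.

By maximality, every vertex of $S$ is adjacent to every vertex of $R$. So $R$ and $S$ lie in opposite classes. Also $|S|\ge2$ by 2-connectivity, and $S\cup Z$ contains no port.

The vertices of $Z\setminus R$ form the interiors of paths with distinct ends in $R\cup S$. An end in $S$ has a neighbour in $A$, one in $R$ and one on the path. So these paths are threads. None has both ends in $S$, by Lemma 3.1(b) applied to a vertex of $R$. None has both ends in $R$, by Lemma 3.1(c). Hence they are all 3-threads from $R$ to $S$.

*Case 1: $|S|=2$ and $|R|\ge2$.* Apply Lemma 3.2 at every vertex of $R$. Choose the total parity so that Lemma 2.1 completes the weighting on $G-Z$, with odd colours on the class of $S$ and even colours on the other class. Each vertex of $S$ receives at least 2 from $Z$, so its colour is at least 3. All colours in $Z$ are at most 2. The weighting is proper, a contradiction.

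*Case 2: $|S|\ge3$ or $|R|=1$.* Choose $r\in R$ of maximum degree $k$. Let $\pi$ be the $\{r\}$-pattern with $\pi(r)\equiv k$. Weight every 3-thread from $R$ to $S$ by $(1,h,0)$, choosing $h$ to agree with $\pi$. Give the edges from $r$ to $S$ weight 1, and the other edges between $R$ and $S$ weight 0. Then $c(r)=k$.

Let $p$ be the number of vertices of $R\setminus\{r\}$ that now disagree with $\pi$. Correct each of them by changing one of its edges to $S$ to weight 1. Let $p_s$ be the number of changed edges at $s\in S$. We can arrange that
$$p_s\notin\{k-2,k-1\}\quad\text{for all }s\in S,$$
as follows.

- If $k=3$, then either $|R|=1$, or $|S|=3$ and $Z=R$. In the latter situation the vertices of $R\setminus\{r\}$ have colour 0, which agrees with $\pi$. So $p=0$.
- If $k\ge4$ and $p\notin\{k-2,k-1\}$, use the same vertex of $S$ for all corrections.
- If $k\ge4$ and $p\in\{k-2,k-1\}$, then $|R|>1$ and so $|S|\ge3$. Split $p$ as $(k-3)+1$ or $(k-3)+1+1$.

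At each $s\in S$, leave one edge to $A$ free and give its other edges to $A$ weight 0. Complete the weighting by Lemma 2.2. Then $c(s)\in\{p_s+1,p_s+2\}$, so $c(s)\ne k$. The other neighbours of $r$ have colour at most $2<k$. The weighting is proper, a contradiction. ∎

## 4. End-blocks

**Lemma 4.1.** *A reduced end-block of a bad graph is a single edge.*

*Proof.* Suppose that a reduced end-block $B$ of a bad graph $G$ has at least three vertices. Let $m$ be its port. Put $Z=V(B)\setminus\{m\}$ and $G'=G-Z$, and let $R$ be the set of branch vertices in $Z$. By Lemma 3.3, every vertex of $R$ is adjacent to $m$.

*Case 1: $|R|\le1$.* Since $B$ is reduced, it consists of an edge $xm$ and $j\ge1$ internally disjoint paths of length three from $x$ to $m$. Give $xm$ weight 1, and weight each path $(0,0,1)$, read from $x$.

The graph $G'$ has odd order, so its two proper $\mathbb Z_2$-colourings have different sums. Lemma 2.1 realises one of them. The colours in $Z$ are at most 1, with no conflict among them, and $c(m)\ge j+1\ge2$. So the weighting is proper, a contradiction.

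*Case 2: $|R|\ge2$.* A shortest path in $B-m$ between two vertices of $R$ is an even thread. Call its ends $u,v$. By Lemma 3.1, $m$ has degree 2 in $B$. Thus $R=\{u,v\}$, and $B$ consists of the path $umv$ and two even threads. In particular, $|Z|$ and $|V(G')|$ are even.

Suppose both classes of $G'$ have even size. Give $mu$ and $mv$ weight 1, and weight each thread $(1,1)$ or $(1,0,0,1)$. Then $c(u)=c(v)=3$. By Lemma 2.1, complete on $G'$ so that the class of $m$ is even and the other class is odd. This weighting is proper.

So both classes of $G'$ have odd size, and both classes of $Z$ have even size. Since $G'-m$ has odd order, it has a component $K$ of odd order.

Suppose $K$ is joined to $m$ by a single edge $mz$. Take a weighting that realises a $K$-pattern. Its only possible conflict is $mz$. The colours on $Z$ have even sum, so $w(mu)=w(mv)$. Switch all weights on a cycle of $B$ through $m$. This preserves all parities and $c(z)$, but changes $c(m)$ by 2. One of the two weightings is proper.

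Finally, suppose $K$ has at least two edges to $m$. Give all edges at $u$ weight 1, and extend to a weighting realising a $\{u\}$-pattern. There is no conflict inside $B-m$. Keep the weights on $B$ fixed from now on.

Since $G'$ has even order, Lemma 2.1 realises either proper $\mathbb Z_2$-colouring on $G'$. By (1), for one of these the total weight between $m$ and $K$ is even. It can then be made 0 or 2 by changing only edges meeting $K$. So $m$ can take three different colours with no conflict in $G'$. One of them differs from both $c(u)$ and $c(v)$, a contradiction. ∎

The next lemma is essentially contained in [8, Lemmas 11 and 12].

**Lemma 4.2.** *Let $\ell$ be a leaf of a bad graph $G$, with neighbour $m$. Let $K\ne\{\ell\}$ be a component of $G-m$. Then exactly one edge joins $m$ to $K$. This edge has weight 0 in every weighting of the edges meeting $K$ that has no conflict inside $K$.*

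*Proof.* Fix $\varepsilon$, and give all components of $G-m$ other than $\{\ell\}$ arbitrary $\varepsilon$-regular weightings. Let $p$ be their total contribution to $c(m)$. Choose $w(m\ell)$ so that $c(m)\equiv\varepsilon$. Only $m\ell$ can be a conflict, so it is one, and $p=0$.

Thus every regular weighting of each such component contributes 0. If $K$ had two edges to $m$, then (1) would also allow the contribution 2. So there is just one edge, say $mz$.

Suppose there is a weighting with $w(mz)=1$ and no conflict inside $K$. Choose $g=w(m\ell)$ with $1+g\ne c(z)$, and weight the remaining components $(1+g)$-regularly. Then $c(m)=1+g$ and $c(\ell)=g$. The weighting is proper, a contradiction. ∎

**Proof of Theorem 1.** If $G$ is bad, reduce $B$ as far as possible. By Lemmas 2.3 and 4.1, the result is $G_B$, and it is bad.

It remains to show that, when $G_B$ is bad, $G$ is bad exactly when $B$ is an odd multi-cactus. Apply Lemma 4.2 to $G_B$. The edges at $m$ outside $B$ are bridges, and they have weight 0 in every proper weighting of $G$. So a proper weighting of $G$ restricts to a proper weighting of $B$.

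Conversely, a proper weighting of $B$ extends to $G$. Weight the other components of $G-m$ $c(m)$-regularly; they contribute 0 to $m$.

Hence $G$ is bad exactly when $B$ is bad. The block $B$ is a single edge or is bridgeless, so Theorem L finishes the proof. ∎

**Lemma 4.3.** *Every bad graph $G$ satisfies $q(G)\le b(G)$.*

*Proof.* Let $B$ be a block that is not a bridge, and let $K$ be the 2-edge-connected component containing it. For each cut vertex $v$ in $B$, let $G_v$ be the component of $G-E(B)$ containing $v$. These subgraphs are pairwise disjoint.

Each $G_v$ contains an end-block of $G$. By Theorem 1, the cut vertex of this end-block is incident with a bridge, which lies in $G_v$. A bridge of $G_v$ nearest to $v$ has an end in $K$. So each $G_v$ contains a vertex of $K$ incident with a bridge. ∎

**Proof of Corollary 2.** (b) The "if" direction follows from Theorems L and 1. Conversely, let $G$ be bad with $b(G)\le1$. If $G$ is a single block, it is an odd multi-cactus and arises from the tree $K_2$. Otherwise Lemma 4.3 shows that every block other than a bridge is an end-block. By Theorem 1, replacing these blocks one at a time gives a bad tree.

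(a) Suppose $G$ is bad, has at most one bridge and has a cut vertex. By Theorem 1, the cut vertex of each end-block has only bridges outside that block. So $G$ consists of two end-blocks joined by the bridge. Replacing both gives the path on four vertices, which is not bad because its classes have even size. This contradicts Theorem 1. Hence a bad graph with at most one bridge is a single block, and Theorem L applies unless it is $K_2$. ∎

## 5. The treewidth bound

By Lemma 4.3, only the first assertion of Theorem 3 remains. Let $B$ be a block of a bad graph, with $q$ ports. If $q=0$, then $B$ is an odd multi-cactus and has treewidth at most 2. So assume $q\ge1$.

Adding parallel edges and subdividing edges cannot raise the treewidth above the maximum of 2 and its old value. We may therefore assume that $B$ is reduced and has treewidth at least 3.

Tutte's decomposition [14] splits a 2-connected graph along 2-vertex cuts into cycles, bundles of parallel edges and 3-connected graphs. The treewidth is at most the largest treewidth of a part. Consequently there is a set $W\subseteq V(B)$ with the following properties.

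- Each component of $B-W$, called a *piece*, has exactly two neighbours in $W$, called its *ends*.
- Let $L$ be the multigraph obtained from $B[W]$ by adding one edge between the ends of each piece. Its underlying simple graph $H$ is 3-connected.
- The treewidth of $B$ is at most $|W|-1$.

Every vertex of $W$ is a branch vertex. We prove that $|W|\le Cq$, and may assume $|W|>6$.

Call a vertex of $W$ *dirty* if it is a port or an end of a piece containing a port. Call it *clean* otherwise. There are at most $2q$ dirty vertices.

**Lemma 5.1.** *A piece with a clean end is the interior of a 3-thread.*

*Proof.* Let the piece be $K$, with ends $u,v$, where $v$ is clean. The set $V(B)\setminus(K\cup\{v\})$ is connected and contains all ports. By Lemma 3.3, every branch vertex in $K$ is adjacent to $u$.

Since $H$ is 3-connected, $W\setminus\{u,v\}$ lies in one component $Q$ of $B-u-v$. Each of $u,v$ has at least two edges to $Q$. By Lemma 3.1(a), no even thread within $K\cup\{u,v\}$ ends at $u$ or $v$. By Lemma 3.1(b), none has both ends in $K$, since $u$ would be a common neighbour of degree at least 3.

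If $K$ had two branch vertices, a shortest path in $K$ between two of them would be an even thread. If $K$ has no branch vertex, it is the interior of a 3-thread, as required.

So suppose $K$ has exactly one branch vertex $x$. Then $K$ consists of $x$ and the interiors of links from $x$ to $u$ and $v$. In particular, $u$ and $v$ lie in the same class. Weight these links by Lemma 3.2. Give weight 1 to one edge from $u$ to $Q$ and one edge from $v$ to $Q$. Deleting these two edges leaves $B-K$ connected.

Choose the parity in Lemma 3.2 so that Lemma 2.1 makes the class of $u,v$ odd and the other class even on $G-K$. Then $c(u),c(v)\ge3$, and the weighting is proper. This is a contradiction. ∎

Thus every edge of $L$ with a clean end represents a link, and joins opposite classes. A clean vertex has the same degree in $L$, $B$ and $G$.

### Prescribing weights around a clean vertex

Fix a clean vertex $r$ of degree $k$. Let $Z$ consist of $r$ and the interiors of the 3-threads at $r$.

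For $u\in N_H(r)$, let $E_u$ be the set of edges of $L-r$ at $u$ that have a clean end, and put $a_u=|E_u|$. The set $N_H(r)$ lies in one class. So the sets $E_u$ are pairwise disjoint, and each of their edges has exactly one end in $N_H(r)$.

Given $U_0\subseteq N_H(r)$ and positive integers $f_u$ for $u\in U_0$, we want to prescribe the weights of $f_u$ edges at each $u$. Put
$$\beta_u=a_u-f_u-1.$$
For $U\subseteq U_0$, let $E_U=\bigcup_{u\in U}E_u$. Let $\gamma(U)$ be the number of components of $L-r-E_U$ that are disjoint from $U$.

**Lemma 5.2.** *Suppose that every $\beta_u$ is nonnegative, and that*
$$\gamma(U)\le1+\sum_{u\in U}\beta_u\tag{2}$$
*whenever $U\subseteq U_0$ and $|U|\ge2$. Then one can choose $f_u$ edges of $B-Z$ at each $u\in U_0$, all distinct, whose joint deletion leaves $B-Z$ connected.*

*Proof.* Inequality (2) also holds when $U=\{u\}$, because $H-r-u$ is connected.

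Rado's theorem [12] says the following for a matroid with rank function $\rho$. There are disjoint sets $F_u\subseteq E_u$ of sizes $f_u$ with independent union, provided $\rho(E_U)\ge\sum_{u\in U}f_u$ for all $U$.

Apply this to the cographic matroid of $L-r$, in which a set is independent if its deletion leaves the graph connected. The graph $L-r-E_U$ has at most $|U|+\gamma(U)$ components, so
$$\rho(E_U)\ge\sum_{u\in U}a_u+1-|U|-\gamma(U)\ge\sum_{u\in U}f_u.$$

For each link in $F_u$, choose its edge at $u$. The interior of a chosen 3-thread stays attached to its other end, which is not in $U_0$. So deleting the chosen edges leaves $B-Z$ connected. ∎

Suppose $|U|\ge2$. By 3-connectivity, each component counted by $\gamma(U)$ has at least three neighbours in $U\cup\{r\}$. Its edges to $U$ all belong to $E_U$. At most $k-|U|$ edges of $L$ join $r$ to such components. Therefore
$$2\gamma(U)\le\sum_{u\in U}a_u,\qquad 3\gamma(U)\le k+\sum_{u\in U}(a_u-1).\tag{3}$$

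We use Lemma 5.2 in the following way.

1. Weight the edges at $r$ so that $c(r)\ge3$.
2. Complete each 3-thread at $r$ in the form $(y,h,1-y)$, agreeing with the $\{r\}$-pattern that matches $c(r)$.
3. Prescribe weights on the edges given by Lemma 5.2, and complete by Lemma 2.2.

The neighbours of $r$ on threads have colour at most 2. So the only possible conflicts are edges $ru$ of $B$ with $u\in W$.

### Counting the vertices

We use the following terms.

- A dirty vertex is *heavy* if it has at least 31 clean neighbours in $H$, and *light* otherwise.
- A clean vertex is *exposed* if it has a light neighbour in $H$.
- A clean vertex is *small* if its degree is at most 16.
- A vertex $r$ is *exceptional* if all vertices of $N_H[r]$ are clean of degree 3 and $H-N_H[r]$ is disconnected.

There are at most $60q$ exposed vertices. If $r$ is clean and not exposed, then $a_u\ge30$ for every dirty $u\in N_H(r)$.

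**Lemma 5.3.** *Every clean vertex $r$ is exposed or has a small neighbour in $H$.*

*Proof.* Suppose not. Give weight 1 to exactly three edges at $r$. Consider an edge $ru$ of $B$ with $u\in W$.

If at least seven 3-threads join $r$ to $u$, then at least four of them have weight 1 at $u$. So $c(u)\ge4$.

Put all other such vertices $u$ in $U_0$. They satisfy $a_u\ge10$, since a clean one has degree at least 17 and at most seven links to $r$. Take $f_u=4$, so that $\beta_u=a_u-5\ge a_u/2$. The first inequality in (3) gives (2).

Give the chosen edges weight 1. Then $c(u)\ge4>c(r)$ for every edge $ru$ with $u\in W$. The weighting is proper, a contradiction. ∎

**Lemma 5.4.** *Let $r$ be small and not exposed, with degree $k$. Then $k\le6$. Moreover, $r$ is exceptional or has a small neighbour in $H$ of degree greater than $k$.*

*Proof.* Give all edges at $r$ weight 1. Then $c(r)=k$, and the 3-threads at $r$ contribute 0 at their other ends. A clean vertex $u\in N_H(r)$ with $a_u\le k-2$ will have colour less than $k$.

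Let $U_0$ consist of the other vertices of $W$ joined to $r$ by an edge of $B$. There are two ways to protect $u\in U_0$. In the table, $\sigma_u=3\beta_u-a_u+1$.

| Option | Prescription at $u$ | Effect | $\beta_u$ | $\sigma_u$ |
|---|---|---|---|---|
| low (clean $u$ only) | $a_u-k+2$ edges of weight 0 | $c(u)\le k-1$ | $k-3$ | $3k-8-a_u$ |
| high | $k$ edges of weight 1 | $c(u)\ge k+1$ | $a_u-k-1$ | $2a_u-3k-2$ |

We use the high option only when it has $\sigma_u>0$, so always $\beta_u\ge0$. By (3),
$$3\gamma(U)\le k+3\sum_{u\in U}\beta_u-\sum_{u\in U}\sigma_u.$$
Since $\gamma(U)$ is an integer, (2) holds whenever
$$\sum_{u\in U}\sigma_u\ge k-5.\tag{4}$$
As $G$ is bad, (2) must fail for some $U$ with $|U|\ge2$.

Suppose $7\le k\le16$. For clean $u$ we have
$$2(3k-8-a_u)+(2a_u-3k-2)=3(k-6),$$
so one of the two options has $\sigma_u\ge k-6$. For dirty $u$, the high option has $\sigma_u\ge58-3k\ge k-6$. Since $2(k-6)\ge k-5$, inequality (4) holds whenever $|U|\ge2$. This contradiction shows that $k\le6$.

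Now suppose that no small neighbour of $r$ has degree greater than $k$. A small $u\in U_0$ then has degree $k$ and $a_u=k-1$. Use the low option for it, which has $\sigma_u=2k-7$.

Every other $u\in U_0$ has $a_u\ge13$, because at most $k-2\le4$ links join it to $r$. Use the high option for it, which has $\sigma_u\ge6$.

If $k\in\{4,5,6\}$, every $\sigma_u$ is positive and (4) holds, a contradiction. If $k=3$, then (4) can fail only when $U$ consists of three small vertices of degree 3. In that case $U=N_H(r)$, and failure of (2) means $\gamma(U)\ge2$. So $r$ is exceptional. ∎

**Lemma 5.5.** *No two exceptional vertices are adjacent in $H$.*

*Proof.* Let $r$ be exceptional, with neighbours $x,y,z$. By 3-connectivity, every component of $H-N_H[r]$ is adjacent to each of $x,y,z$. So there are exactly two components $A,A'$, and each of $x,y,z$ has exactly one neighbour in each. Let $a\in A$ and $a'\in A'$ be the neighbours of $x$.

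Suppose $x$ is exceptional too. Then each of the two components of $H-\{x,r,a,a'\}$ contains a neighbour of $r$. So $y$ and $z$ lie in different components.

If $A\ne\{a\}$, a component of $A-a$ has all its neighbours in $\{a,y,z\}$. By 3-connectivity it is adjacent to both $y$ and $z$, which is impossible. Hence $A=\{a\}$, and likewise $A'=\{a'\}$. This gives $|W|=6$, contrary to our assumption. ∎

**Proof of Theorem 3.** Start at any small vertex and walk in $H$ until an exposed vertex is reached. From an exceptional vertex, move to any neighbour. This neighbour is small, and by Lemma 5.5 it is not exceptional. From any other vertex, move to a small neighbour of larger degree, which exists by Lemma 5.4.

Exceptional vertices have degree 3, so only the first step can fail to increase the degree. By Lemma 5.4, every vertex of the walk except the last has degree at most 6. The walk is therefore a path with at most five edges, ending at a small exposed vertex.

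Counting these paths backwards, the number of small vertices is at most
$$60q\,\bigl(1+16(1+5+5^2+5^3+5^4)\bigr)<750\,000\,q.$$
By Lemma 5.3, every vertex of $W$ is dirty, exposed or adjacent to a small vertex. Hence
$$|W|\le2q+60q+16\cdot750\,000\,q<2\cdot10^7q.$$
So $C=2\cdot10^7$ works. We have not tried to optimise this constant. ∎

## 6. The algorithm

**Proof of Theorem 4.** Compute $t$ from the blocks and bridges of $G$, and put $k=Ct+2$. The treewidth of a graph is the largest treewidth of its blocks, and a bridge has treewidth 1. By Theorem 3, if $G$ is bad then its treewidth is at most $k$.

Korhonen's algorithm [6], applied to the underlying simple graph, runs in time $2^{O(k)}n$. It either reports that the treewidth exceeds $k$, or returns a tree decomposition of width at most $2k+1$. In the first case $G$ has a proper weighting.

In the second case, use dynamic programming on a nice tree decomposition in which each edge is introduced exactly once (compare [1]). For each vertex of the current bag, a state records its intended colour and the weight it has received so far. Both lie in $\{0,\dots,\Delta\}$. The transitions are as follows.

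- A newly introduced vertex has any intended colour and has received weight 0.
- Introducing an edge requires different intended colours at its ends, and adds the same weight, 0 or 1, to both.
- At a join, the intended colours must agree and the received weights are added.
- A vertex may be forgotten only when its received weight equals its intended colour.

The empty root bag has a feasible state exactly when $G$ has a proper weighting. There are at most $(\Delta+1)^{4k+4}$ states per bag, which gives the stated running time. ∎
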